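\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\tm}{\mathrm{t}}
\newcommand{\wl}{\mathrm{w}}

\begin{document}
\title{Full faithfulness without Frobenius structure:\\
the exact condition on the exponents}
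\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a field $K$ of characteristic zero, complete for a discrete valuation, whose residue field $k$ is perfect of characteristic $p$. Given a group $\Z\subset\Sigma\subset\Z_p$, consider the overconvergent isocrystals, without Frobenius structure, whose exponents lie in $\Sigma$. We prove that their restriction to convergent isocrystals is fully faithful on every $k$-variety, smooth or not, if and only if $\Sigma$ contains no Liouville number and no finite set that is singular in a sense analogous to Khintchine's. The second condition does not follow from the first.

On a curve we obtain a finer criterion, again optimal, which involves only the tame exponents at a single point. We also show that full faithfulness can fail for a non-proper partial compactification even when there is no monodromy.
\end{abstract}

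\tableofcontents

\section*{Introduction}

Throughout, $K$ is a field of characteristic zero, complete for a discrete valuation, and its residue field $k$ is perfect of characteristic $p$. For an open subset $Y$ of a $k$-variety $X$, forgetting overconvergence along $X\setminus Y$ gives a faithful functor
\begin{equation}\tag{$*$}
\Isoc^\dag(Y,X/K)\longrightarrow\Isoc(Y/K),\qquad E\mapsto\widehat E.
\end{equation}
When $X$ is proper, the source is written $\Isoc^\dag(Y/K)$.

With Frobenius structures, $(*)$ is fully faithful. For $Y$ smooth this is a theorem of Kedlaya (see \cite{Ked04} and \cite[4.2.1]{Ked08}), following work of de Jong \cite{dJ98} and Tsuzuki \cite{Tsu02}. Caro removed the smoothness hypothesis in \cite[2.2.1]{Car11}. Tsuzuki had conjectured that the Frobenius structure is unnecessary (see \cite[1.2.1]{Tsu02} and \cite[2.2.2]{Car11}), but Abe gave a counterexample \cite[\S4]{Abe11}. In the positive direction, D'Addezio and Esnault \cite{DE} proved full faithfulness, for $Y$ smooth and $X$ proper, on the isocrystals whose irreducible constituents are each fixed by a power of Frobenius. All of these have rational exponents.

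The purpose of this paper is to determine exactly which exponents can be allowed. For a finite set $A\subset\Z_p$, put
\[
d_A(n)=\min\{|a-j|\ :\ a\in A\setminus\Z,\ j\in\{1,\dots,n\}\},
\]
and $d_A(n)=1$ if $A\subset\Z$. We call $A$ \emph{admissible} if
\begin{equation}\tag{$**$}
\lim_{n\to\infty}d_A(n)^{1/n}=1
\qquad\text{and}\qquad
\limsup_{n\to\infty}\ n\,d_A(n)>0.
\end{equation}
The first condition is a one-sided form of the usual non-Liouville condition. The second restricts the way in which runs of zeros in the $p$-adic expansions of the elements of $A$ interlace. For a group $\Z\subset\Sigma\subset\Z_p$, let $\Isoc^\dag_\Sigma(Y/K)$ be the category of overconvergent isocrystals whose monodromy along curves is potentially $\Sigma$-unipotent (see \ref{def-sigma}). Our main result (Theorem \ref{main}) is the following: \emph{the functor
\[
\Isoc^\dag_\Sigma(Y/K)\longrightarrow\Isoc(Y/K)
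\]
is fully faithful for every $k$-variety $Y$ if and only if every finite subset of $\Sigma$ is admissible.} For $X$ proper, the positive results recalled above are contained in the case $\Sigma=\Z$.

We now describe the successive parts.

The first part concerns the condition $(**)$. It holds in $\Z_p\cap(\Q+\Q a)$ for every algebraic $a$, and in $\Z_p\cap(\Q+\Q a_1+\dots+\Q a_r)$ for almost all $(a_1,\dots,a_r)$. It fails in some finitely generated groups without Liouville numbers (see \ref{groups}).

The second part contains the estimates that replace the Frobenius structure. For a solvable differential module on a neighbourhood of the unit circle and each power $q$ of $p$, we choose a basis by maximizing a weighted Wronskian. In this basis the Taylor operators satisfy bounds uniform in $q$, on an annulus of width comparable to $1/q$ (see \ref{basis}).

In the third part we deduce that a convergent horizontal section on $\Gm$ is overconvergent at $0$ whenever the tame part at $0$ has an admissible exponent (see \ref{Gm}). Nothing is assumed about the differences of the exponents, the wild part, or the monodromy at infinity.

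The fourth part extends this to curves and then to all varieties. The reductions are those of \cite{Ked04} in the smooth case, and of \cite[\S2]{Car11}, by Shiho's proper descent, in the singular case.

The last part shows that every non-admissible set of exponents gives a counterexample (see \ref{converse}). For Liouville sets the construction is a routine use of small divisors, for which we claim no novelty.\footnote{We cite \cite{Abe11} following \cite{DE}, and have not compared the examples given here with Abe's.} For the other sets we use hypergeometric series. This produces an irreducible isocrystal of rank two, with regular singularities and with no Liouville number in the group generated by its exponents, which has a nonzero convergent horizontal section. Finally, we show that $(*)$ is not full for $(Y,X)=(\Gm,\mathbb A^1)$, even on objects that extend to $X$ (see \ref{nonproper}). So without Frobenius structures the properness of $X$ cannot be dropped.

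\section*{Notation and reminders}

$\bullet$ We normalize $|p|=1/p$ and let $\pi$ be a uniformizer of $K$. The letters $q,Q,m$ denote powers of $p$. The letter $C$ denotes a positive constant that may change from line to line. Varieties are separated and of finite type. We write $H^0(E)\subset H^0(\widehat E)$ for the spaces of overconvergent and convergent horizontal sections.

$\bullet$ For real $s$ put $|\sum c_nt^n|_s=\sup|c_n|e^{ns}$, and let $F_s$ be the completion of $K(t)$ for this norm. For an interval $J$, let $\A(J)$ be the ring of Laurent series converging for $\log|t|\in J$, and put $|\cdot|_J=\sup_{s\in J}|\cdot|_s$. Let $\E$ be the field of Laurent series with bounded coefficients that tend to $0$ as $n\to-\infty$. Let $\R=\bigcup_{\delta>0}\A([-\delta,0))$ be the Robba ring, and $\E^\dag=\E\cap\R$. The function $s\mapsto\log|h|_s$ is convex, up to and including $s=0$ if $h\in\E^\dag$. The constant term of $h$ satisfies $|\ct(h)|\le|h|_s$.

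$\bullet$ Put $\theta=t\,d/dt$ and $\theta_n=\binom\theta n$. Differential modules are finite free. If $M$ is defined over $\A(J)$, its base changes to $\A(J')$ and $F_s$ are written $M(J')$ and $M_s$. The operator $\theta_n$ has norm at most $1$ on $F_s$ and on $\E$, and satisfies the Leibniz rule $\theta_n(hx)=\sum_i\theta_i(h)\theta_{n-i}(x)$. The operator $\theta_n\theta_{n'}$ is a $\Z$-linear combination of the $\theta_i$ with $i\le n+n'$, and $\binom{-\theta}{n}$ is a $\Z$-linear combination of those with $i\le n$.

$\bullet$ The intrinsic radius of a differential module $V$ over $F_s$ is $\IR(V)=\min(1,\liminf\|\theta_n\|^{-1/n})$, for any norm on $V$. If $\IR(V)=1$ and $V$ has rank at most $r$, the theorem of Dwork and Robba \cite{DR80}, applied to the minimal equation of $x\in V$, gives
\begin{equation}\tag{DR}\label{DR}
\|\theta_nx\|\le C(1+n)^{r-1}\max_{0\le i<r}\|\theta^ix\|.
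\end{equation}
This holds for every norm on $V$, with $C$ depending only on $p$ and $r$.

$\bullet$ A differential module $M$ over $\R$ is solvable if $\IR(M_s)\to1$ as $s\to0^-$. By Christol and Mebkhout (see \cite{CM00} or \cite[\S12.6]{Ked10}), there are then $\beta>0$ and a decomposition $M=M^\tm\oplus M^\wl$ on some interval $(-\delta_0,0)$ such that $\IR(M^\tm_s)=1$, while every Jordan--H\"older constituent of $M^\wl_s$ has intrinsic radius at most $e^{\beta s}$. We write $\Pi$ for the projector onto the \emph{tame part} $M^\tm$.

$\bullet$ Suppose $\IR(V)>p^{-1/q}$. The Taylor series $\zeta^\theta=\sum_n(\zeta-1)^n\theta_n$ define an action of the $q$-th roots of unity on $V\otimes_KK(\mu_q)$, semilinear for $t\mapsto\zeta t$. The projector $P_q=q^{-1}\sum_\zeta\zeta^\theta$ is defined over $K$ and commutes with $\theta$, and
\begin{equation}\tag{P}\label{P}
x=\sum_{b=0}^{q-1}t^bP_q(t^{-b}x)\qquad(x\in V).
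\end{equation}
Let $F_s^{(q)}$ be the closure of $K(t^q)$ in $F_s$. With the operator $\theta/q$, the space $P_qV$ is a differential module over $F_s^{(q)}$ of the same rank as $V$. It is the Frobenius antecedent of Christol and Dwork (see \cite{CD94} or \cite[\S10.4]{Ked10}).

\section{Admissible exponents}

\subsection{Definitions and first properties}

\begin{defi}
A finite set $A\subset\Z_p$ is \emph{Liouville} if $\liminf d_A(n)^{1/n}<1$. It is \emph{singular} if $n\,d_A(n)\to0$. It is \emph{admissible} if it is neither. A group $\Z\subset\Sigma\subset\Z_p$ is admissible if all its finite subsets are.
\end{defi}

A set is Liouville if and only if one of its singletons is, and $a$ is a Liouville number in the usual sense if and only if $\{a\}$ or $\{-a\}$ is Liouville. If $A\not\subset\Z$, one always has $d_A(n)\le p/n$. Singular sets are those for which this bound can be improved by an arbitrary factor for all large $n$. The name is borrowed from Khintchine's singular systems.

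\begin{lemm}\label{digits}
The set $A$ is singular if and only if, for every $l\ge1$ and all large $h$, some element of $A\setminus\Z$ has all its $p$-adic digits of index $h,\dots,h+l-1$ equal to zero.
\end{lemm}

\begin{proof}
For large $h$, no element of $A\setminus\Z$ is divisible by $p^h$. The condition on the digits then means that $d_A(p^h)\le p^{-h-l}$. Since $d_A$ is nonincreasing, $p^hd_A(p^h)\to0$ is equivalent to $n\,d_A(n)\to0$.
\end{proof}

\begin{prop}\label{groups}
\begin{enumerate}
\item For $a\in\Q_p$, the group $\Z_p\cap(\Q+\Q a)$ has no singular subset. It is admissible if $a$ is algebraic.
\item For Haar-almost all $(a_1,\dots,a_r)\in\Z_p^r$, the group $\Z_p\cap(\Q+\sum\Q a_i)$ is admissible.
\item Let $a_1=\sum_{i\ge1}p^{(2i)^2}$ and $a_2=\sum_{i\ge1}p^{(2i+1)^2}$. The set $\{a_1,a_2\}$ is singular, and $\Z+\Z a_1+\Z a_2$ contains no Liouville number.
\end{enumerate}
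\end{prop}

\begin{proof}
A rational $a\notin\Z$ satisfies $|a-j|\ge1/(Cj)$ for all $j\ge1$. So a singular set remains singular, and in particular nonempty, when its rational elements are removed.

1) Suppose that $A\subset\Q+\Q a$ is a singular set of irrational numbers. There is an irrational $b\in\Z_p$ that is congruent modulo $\Z$ to an integer multiple of each element of $A$. By \ref{digits} there are integers $b_h\equiv b\pmod{p^h}$ of archimedean size $o(p^h)$. As $b_{h+1}\equiv b_h\pmod{p^h}$, this sequence is eventually constant. Hence $b\in\Z$, a contradiction. Algebraic numbers are not Liouville, by Liouville's inequality.

2) Almost every element of $\Z_p$ is non-Liouville and has a normal sequence of digits. There are countably many rational affine forms, so almost surely this holds for every irrational element of the group. For a finite set $A$ of such elements, the indices $h$ satisfying the condition of \ref{digits} have upper density at most $p^{-l}\#A$. This is less than $1$ for large $l$.

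3) A distant interval of length $l$ contains at most one square, so \ref{digits} shows that $\{a_1,a_2\}$ is singular. Let $b=\ell_0+\ell_1a_1+\ell_2a_2$, with $\ell_i\in\Z$ and $(\ell_1,\ell_2)\ne(0,0)$. Let $b_h$ be the integer obtained by keeping the powers of $p$ up to $p^{(h+2)^2}$ in both series. For large $h$, its archimedean size lies strictly between $p^{h^2}$ and $\frac12p^{(h+3)^2}$. Therefore $|b-j|>p^{-(h+3)^2}$ for all integers $j\in[-p^{h^2},p^{h^2}]$, and $b$ is not Liouville.
\end{proof}

\subsection{Exponents of differential modules and of isocrystals}

\begin{vide}[Reminders]\label{exponent}
We use the exponents of Christol and Mebkhout \cite{CM97}, in the form due to Dwork \cite{Dwo97}; see \cite[\S13.5]{Ked10}. Let $M$ be solvable, with tame part of rank $d$ on $(-\delta_0,0)$. Let $J\subset(-\delta_0,0)$ be a closed interval of positive length, and fix a basis of $M^\tm(J)$. A tuple $A=(a_1,\dots,a_d)\in\Z_p^d$ is an \emph{exponent} of $M$ if, for every $q>1$, there are $b_1,\dots,b_d\in M^\tm(J)$, with coordinate matrix $S_q$, such that
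\[
\zeta^\theta b_i=\zeta^{a_i}b_i\quad(\zeta^q=1),\qquad
|S_q|_J\le q^C,\qquad |\det S_q|_s\ge q^{-C}\quad(s\in J).
\]
Here $C$ is independent of $q$. Exponents exist, and they form a class under weak equivalence that does not depend on $J$. Integers may be added to the $a_i$. The notion is independent of the parameter $t$: if $|u-1|_J<1$, the series $\sum(u-1)^n\theta_n$ identifies $M^\tm(J)$ with its pullback under $t\mapsto ut$. We call an exponent admissible if the set of its entries is.
\end{vide}

\begin{lemm}\label{eigenbasis}
For large $q$, the $b_i$ can be chosen to form a basis of $M^\tm(J)$, with $|S_q^{\pm1}|_J\le q^C$.
\end{lemm}

\begin{proof}
Apply the definition on an interval containing $J$ in its interior. There the convex function $\log|\det S_q|_s$ is $O(\log q)$. So its slopes near $J$ are $O(\log q)$, and $\det S_q$ has $O(\log q)$ zeros with $\log|t|\in J$. This set of zeros is stable under $\mu_q$, hence empty for large $q$. Cramer's rule gives the bound on $S_q^{-1}$.
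\end{proof}

Let $\R(a)$ be the rank one module with a basis $b$ such that $\theta b=ab$. Following Shiho \cite{Shi10}, we call a module over $\R$ \emph{$\Sigma$-unipotent} if it is a successive extension of modules $\R(a)$ with $a\in\Sigma$.

\begin{lemm}\label{compute}
Let $a_1,\dots,a_r\in\Z_p$. In both of the following cases, $M=M^\tm$ and $(a_1,\dots,a_r)$ is an exponent of $M$.
\begin{enumerate}
\item $M$ is a successive extension of the $\R(a_i)$.
\item $M$ is solvable, and in some basis the matrix of $\theta$ is analytic on $|t|<1$, with eigenvalues $a_i$ at $t=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
In the first case $M=M^\tm$ because the condition $\IR=1$ is stable under extensions. In the second, the maximum principle shows that $\IR(M_s)$ is nonincreasing in $s$, so it equals $1$. Choose a basis $(\e_i)$ in which the matrix of $\theta$ (resp.\ its value at $0$) is triangular with diagonal $(a_i)$. Put $b_i=q^{-1}\sum_\zeta\zeta^{-a_i}\zeta^\theta\e_i$. Then $|S_q|_J\le q^C$ by \eqref{DR}. Moreover $S_q$ (resp.\ $S_q(0)$) is unitriangular, so $|\det S_q|_s\ge1$.
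\end{proof}

\begin{nota}
A \emph{test curve} of $Y$ is a $k$-morphism $Z\to Y$, where $Z$ is a smooth connected affine curve over an algebraically closed extension $k'$ of $k$. Its coefficient field is $K'=K\otimes_{W(k)}W(k')$. A point at infinity $z$ of $Z$ determines copies $\E_z^\dag$, $\E_z$, $\R_z$ of the above rings over $K'$. An object $E$ of $\Isoc^\dag(Y/K)$ gives a differential module $E_z$ over $\E^\dag_z$, which is solvable over $\R_z$ (see \cite{Cre98}). A section $f\in H^0(\widehat E)$ gives a horizontal element $f_z\in E_z\otimes\E_z$.
\end{nota}

\begin{defi}\label{def-sigma}
Let $\Z\subset\Sigma\subset\Z_p$ be a group. We denote by $\Isoc^\dag_\Sigma(Y/K)$ the full subcategory of those $E\in\Isoc^\dag(Y/K)$ with the following property. For every test curve and every point at infinity $z$, the module $E_z\otimes\R_z$ becomes $\Sigma$-unipotent over the Robba ring of some finite separable extension of the local field at $z$.
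\end{defi}

The pullback of $\R(a)$ by a map of ramification index $n$ is $\R(na)$. So these categories are stable under tensor products, duals, extensions and inverse images. By the local monodromy theorem of Andr\'e, Kedlaya and Mebkhout (see \cite[Ch.~20]{Ked10}), they contain every isocrystal whose constituents admit Frobenius structures.

\section{Estimates uniform in the level}

\subsection{Norms of level $q$}

\begin{vide}[Two expansions]
Let $\phi_j:\Z\to\Z$ be equal to $\binom{x/q}{j}$ for $x\in q\Z$, and to $0$ elsewhere. Let $\kappa_{j,n}$ be its Mahler coefficients. If $\IR(V)>p^{-1/q}$, then on $V$ we have
\begin{equation}\label{mahler}
\binom{\theta/q}{j}P_q=\sum_{n\ge0}\kappa_{j,n}\theta_n,
\qquad|\kappa_{j,n}|\le\min(1,p^{\,j+1-n/q}).
\end{equation}
For $j=0$ the identity is the definition of $P_q$, and the general case follows on multiplying by a polynomial in $\theta$. For the bound, let $S$ be the shift operator on functions. Then $\kappa_{j,n}=((S-1)^n\phi_j)(0)$, while $(S-1)^q\equiv S^q-1\pmod p$ and $(S^q-1)^{j+1}\phi_j=0$.

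In the other direction, for an integer $b\ge0$,
\begin{equation}\label{gamma}
\binom{b+qX}{n}=\sum_j\gamma_j\binom Xj,
\qquad|\gamma_j|\le\min(1,p^{\,n/q-j}).
\end{equation}
Indeed, $\gamma_j$ is the coefficient of $T^n$ in $(1+T)^b((1+T)^q-1)^j$, and $(1+T)^q-1\equiv T^q\pmod p$.
\end{vide}

\begin{defi}
A norm on a differential module $V$ over $F_s$ has \emph{level $q$ with constant $B$} if $\|\theta_n\|\le Bp^{n/(2q)}$ for all $n\ge0$. We then put
\[
[x]=\sup_{n\ge1}p^{-n/(2q)}\|\theta_nx\|,
\]
which measures how far $x$ is from being horizontal.
\end{defi}

Such norms play the role of lattices stable under Berthelot's differential operators of finite level. For a linear map $\xi$ one has $\theta_n(\xi)=\sum_i\theta_i\circ\xi\circ\binom{-\theta}{n-i}$. So the dual norm on $V^\vee$ and the operator norm on $\mathrm{End}(V)$ also have level $q$, with constants $B$ and $B^2$.

In the next two lemmas, $V$ has rank at most $r$ and carries a norm of level $q$ with constant $B$. What matters is that the constants obtained do not depend on $q$, $s$ or $V$.

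\begin{lemm}\label{tame}
If $\IR(V)=1$, then $\|\theta_n\|\le C(1+n/q)^{r-1}$, where $C$ depends only on $p,r,B$.
\end{lemm}

\begin{proof}
By \eqref{mahler}, $\|P_q\|\le pB$, and $\theta/q$ has norm at most $p^2B$ on $P_qV$. By \eqref{DR} for $V$ and \eqref{mahler}, the norm of $\binom{\theta/q}{j}$ on $P_qV$ grows at most polynomially in $j$. So $\IR(P_qV)=1$, and \eqref{DR} for $P_qV$ bounds this norm by $C(1+j)^{r-1}$, with $C=C(p,r,B)$. For $v\in P_qV$ we have $\theta_n(t^bv)=t^b\binom{b+\theta}{n}v$. Hence \eqref{gamma} gives
\[
\|\theta_n(t^bv)\|\le C\sup_j\big((1+j)^{r-1}\min(1,p^{n/q-j})\big)\|t^bv\|
\le C(1+n/q)^{r-1}\|t^bv\|.
\]
We conclude by \eqref{P}.
\end{proof}

\begin{lemm}\label{wild}
Suppose that $V=V^\tm\oplus V^\wl$, where $\IR(V^\tm)=1$ and all constituents of $V^\wl$ have intrinsic radius at most $e^{-\beta/q}$, for some $\beta>0$. The projector $\Pi$ onto $V^\tm$ satisfies
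\[
\|\Pi\|\le C,\qquad\|x-\Pi x\|\le C[x]\quad(x\in V),
\]
where $C$ depends only on $p,r,B,\beta$.
\end{lemm}

\begin{proof}
1) \emph{If every nonzero submodule of $V$ has intrinsic radius at most $e^{-\beta/q}$, then $\|x\|\le C[x]$.}

Put $v=P_qx$. Since $\kappa_{0,0}=1$ and $\kappa_{1,0}=0$, formula \eqref{mahler} bounds both $\|x-v\|$ and $\|(\theta/q)v\|$ by $p^2[x]$. So it suffices to prove that $\|v\|\le C\|(\theta/q)v\|$, and we may assume $v\ne0$.

Fix $m$ such that $p^{-1/m}>e^{-\beta}$. Put $\vartheta=\theta/(qm)$ and $F'=F_s^{(qm)}$. The derivation $\vartheta$ has norm $1$ on $F'$, and $P_qV$ has dimension at most $rm$ over $F'$. Let $L=\sum\ell_i\vartheta^i$ be the monic operator of least order over $F'$ that kills $v$. We claim that $|\ell_i|\le|\ell_0|$ for all $i$.

Otherwise, Robba's factorization by the Newton polygon \cite[\S6.4]{Ked10} gives $L=L_1L_2$, where $L_1$ is monic of positive order with integral coefficients. The vector $y=L_2v$ is nonzero and is killed by $L_1$. The span of the $\vartheta^iy$, $i<\deg L_1$, over the integers of $F'$ is therefore stable under $\vartheta$. Thus $\|\binom\vartheta jy\|=O(|j!|^{-1})=O(p^j)$. By \eqref{gamma} with $qm$ in place of $q$, we get $\|\theta_ny\|=O(p^{n/(qm)})$. The vectors with this last property form a nonzero submodule of $V$ of intrinsic radius at least $p^{-1/(qm)}>e^{-\beta/q}$. This contradiction proves the claim.

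It follows that $\|v\|\le\max_{1\le i\le rm}\|\vartheta^iv\|\le C\|(\theta/q)v\|$.

2) \emph{General case.} Let $H=\mathrm{Hom}(V^\wl,V^\tm)\subset\mathrm{End}(V)$. A nonzero submodule $W\subset H$ gives a nonzero horizontal map $V^\wl\to W^\vee\otimes V^\tm$, so $\IR(W)\le e^{-\beta/q}$. Hence step 1) applies to $H$. Choose an $F_s$-linear projector $\Pi_0$ onto $V^\tm$ of norm at most $2$. Then $\Pi_0-\Pi\in H$, and $[\Pi_0-\Pi]=[\Pi_0]\le2B^2$ because $\Pi$ is horizontal. Therefore $\|\Pi\|\le C$. Finally, step 1) for $V^\wl$ gives $\|x-\Pi x\|\le C[x-\Pi x]\le C[x]$.
\end{proof}

\subsection{Construction of bases of level $q$}

\begin{nota}\label{setting}
Let $M$ be a differential module of rank $r$ over $\A([-\delta,\delta])$, with $\delta>0$ and $\IR(M_0)=1$. Let $N=M^\vee$. Fix a basis $\e_1,\dots,\e_r$ of $N$, and let $|x|_s$ be the largest norm of a coordinate of $x$ in this basis. As $|1/n!|\le p^n$, we have
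\begin{equation}\label{trivial}
|\theta_nx|_s\le e^{Cn}|x|_s\qquad(-\delta\le s\le\delta).
\end{equation}
Constants may now depend on these data.
\end{nota}

\begin{prop}\label{basis}
There are $c\in(0,\delta/2]$ and $C$ such that, for every $q$, there are vectors $u_j=\theta_{n_j}\e_{i_j}$, $1\le j\le r$, with the following properties.
\begin{enumerate}
\item They form a basis of $N$ over $\B_q=\E\cap\A([-c/q,0))$. For $s\in[-c/q,0]$, write $\|x\|_s$ for the largest norm of a coordinate of $x$ in this basis.
\item If $-c/q\le s\le s'\le0$ and $x\in N([-\delta,s'])$, then
\begin{equation}\label{circles}
\|x\|_s\le C\,\|x\|_{s'}^{1-\tau}\,|x|_{-\delta}^{\tau},
\qquad\tau=\frac{s'-s}{s'+\delta}.
\end{equation}
\item For $s\in[-c/q,0]$, the norm $\|\cdot\|_s$ on $N_s$ has level $q$ with constant $C$, and $\|\cdot\|_s\le C|\cdot|_s$.
\end{enumerate}
\end{prop}

\begin{proof}
1) \emph{Choice of the basis.} Determinants are taken in the basis $(\e_i)$. Choose the pairs $(n_j,i_j)$ so as to maximize
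\[
p^{-(n_1+\dots+n_r)/(2q)}\,
|\det(\theta_{n_1}\e_{i_1},\dots,\theta_{n_r}\e_{i_r})|_0.
\]
The maximum exists by \eqref{DR}, and it is at least $1$. So $D=\det(u_1,\dots,u_r)$ satisfies $|D|_0\ge1$. Define a norm on $N_0$ by
\[
\Big\|\sum h_ju_j\Big\|'=\max_j|h_j|_0\,p^{n_j/(2q)}.
\]
Cramer's rule and maximality give $\|\theta_n\e_i\|'\le p^{n/(2q)}$ for all $n$ and $i$. Hence $\|\theta_nu_j\|'\le p^{(n+n_j)/(2q)}$. By the Leibniz rule, $\|\cdot\|'$ has level $q$ with constant $1$. Lemma \ref{tame} now gives
\[
p^{n_j/(2q)}=\|\theta_{n_j}\e_{i_j}\|'\le C(1+n_j/q)^{r-1},
\]
which forces $n_j\le Cq$. Thus $\|\cdot\|_0\le\|\cdot\|'\le C\|\cdot\|_0$, and with \eqref{trivial} we obtain
\begin{equation}\label{atzero}
\|\e_i\|_0\le1,\qquad
\|\theta_nu_j\|_0\le C(1+n/q)^{r-1},\qquad
|\theta_nu_j|_{\pm\delta}\le e^{C(n+q)}.
\end{equation}

2) \emph{The determinant is a unit.} Write $D=\alpha\sum\alpha_nt^n$, with $\alpha\in K$ and $|\alpha|=|D|_0\ge1$. By \eqref{atzero}, $|\alpha_n|\le\min(1,e^{C_1q-\delta|n|})$ for some constant $C_1$. Let $n_0$ be the least index with $|\alpha_{n_0}|=1$. Then $\delta|n_0|\le C_1q$. Since the valuation is discrete,
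\[
|\alpha_{n_0-i}|\le\min(|\pi|,e^{2C_1q-\delta i})\qquad(i\ge1).
\]
Choose $c\le\delta/2$ with $|\pi|e^{8C_1c/\delta}<1$. Using the first bound for $i\le8C_1q/\delta$ and the second for larger $i$, we get $|\alpha_{n_0-i}|e^{ic/q}<1$ for all $i\ge1$. So the term of degree $n_0$ in $D$ is strictly dominant for $-c/q\le s<0$. Hence $D$ is a unit of $\B_q$, and
\[
C^{-1}\le|D/\alpha|_s=e^{n_0s}\le C\qquad(-c/q\le s\le0).
\]

3) \emph{Proof of \eqref{circles}.} Let $D_j$ be the determinant obtained from $D$ by replacing $u_j$ with $x$. The coordinates of $x$ are the $D_j/D$. The function $D_j/\alpha$ belongs to $\A([-\delta,s'])$ and satisfies
\[
|D_j/\alpha|_{s'}\le C\|x\|_{s'},\qquad
|D_j/\alpha|_{-\delta}\le e^{Cq}|x|_{-\delta}.
\]
Convexity gives \eqref{circles}, because $q\tau\le2c/\delta$.

4) Apply \eqref{circles} with $s'=0$ to the vectors in \eqref{atzero}. We find
\[
\|\e_i\|_s\le C,\qquad\|\theta_nu_j\|_s\le C(1+n/q)^{r-1}e^{Cn|s|}.
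\]
These inequalities keep the same constants when $c$ is decreased. For $c$ small enough, the last bound is at most $Cp^{n/(2q)}$. The third assertion follows by the Leibniz rule.
\end{proof}

\begin{rema}\label{outer}
The outer circle $s=\delta$ is used only to bound $n_0$ from above. This is where properness will enter: an overconvergent isocrystal on $\Gm$ is defined on both sides of the unit circle.
\end{rema}

\section{Overconvergence of horizontal sections on an annulus}

We keep the notation of \ref{setting}. The intrinsic radius is continuous in $s$ (see \cite{CD94}), so $M\otimes\R$ is solvable. Decrease $\delta$ so that $M=M^\tm\oplus M^\wl$ is defined on an open interval containing $[-\delta,0)$, and give $N$ the dual decomposition. Put $I=[-\delta,0]$.

For a closed interval $J\subset[-\delta,0)$, the operator $P_Q\Pi$ acts on $M(J)$ and $N(J)$. By \eqref{DR}, its norm for $|\cdot|_s$ is at most $C_JQ^{r-1}$, uniformly in $s\in J$. Since $t\mapsto\zeta t$ preserves constant terms, we have $\ct\langle P_Q\Pi x,y\rangle=\ct\langle x,P_Q\Pi y\rangle$ for $x\in M(J)$ and $y\in N(J)$.

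Fix a horizontal element $f\in M\otimes\E$, scaled so that $|\langle f,\e_i\rangle|_0\le1$ for all $i$. For $w\in N(I)$ put
\[
\lambda(w)=\ct\langle f,w\rangle,\qquad\text{so that}\quad|\lambda(w)|\le|w|_0.
\]
The coefficient of $t^{-j}$ in $\langle f,\e_i\rangle$ is $\lambda(t^j\e_i)$. It tends to $0$ as $j\to+\infty$, and we want to prove that it does so exponentially.

\subsection{A vanishing criterion}

The following statement needs no hypothesis on the exponents.

\begin{prop}\label{vanish}
Let $\eta>0$. Suppose given $w_\nu\in N(I)$ and powers $Q_\nu\to\infty$ of $p$ such that
\[
|w_\nu|_I\le1,\qquad|P_{Q_\nu}\Pi w_\nu|_{-\delta}\le e^{-\eta Q_\nu}.
\]
Then $\lambda(w_\nu)\to0$.
\end{prop}

\begin{proof}
Fix a power $m$ of $p$. For large $\nu$ write $w=w_\nu$, $Q=Q_\nu$ and $q=Q/m$. Below, $C$ is independent of $\nu$ and $m$, and $o(1)$ refers to $\nu\to\infty$ with $m$ fixed. We use the basis $(u_j)$ of \ref{basis} for this $q$, the dual basis $(u_j^*)$ of $M$, and the associated norms $\|\cdot\|_s$. Put $s_1=-c/(2q)$ and $s_2=-c/(4q)$. At these two points the constituents of the wild parts have intrinsic radius at most $e^{-\beta c/(4q)}$. So Lemmas \ref{tame} and \ref{wild} apply there with uniform constants.

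1) \emph{Truncation of $f$.} Let $\varepsilon$ be the largest absolute value of a coefficient of degree $<-q$ in the series $\langle f,\e_i\rangle$. Then $\varepsilon=o(1)$. Since $f$ is horizontal,
\[
\langle f,u_j\rangle=\theta_{n_j}\langle f,\e_{i_j}\rangle,
\]
and $\theta_{n_j}$ multiplies each coefficient by an integer. Let $g_j$ be the part of degree $\ge-q$ of $\langle f,u_j\rangle$, and put $g=\sum g_ju_j^*\in M\otimes\B_q$. Then
\[
\|g-f\|_0\le\varepsilon,\qquad\|g\|_s\le e^c\quad(-c/q\le s\le0).
\]
For $n\ge1$ we have $\theta_ng=\theta_n(g-f)$. Therefore $\|\theta_ng\|_0\le C\varepsilon p^{n/(2q)}$, while $\|\theta_ng\|_{-c/q}\le Cp^{n/(2q)}$. The coordinates of $\theta_ng$ lie in $\B_q$, so convexity gives
\[
\|\theta_ng\|_{s_1}\le C\varepsilon^{1/2}p^{n/(2q)}\qquad(n\ge1).
\]

2) \emph{The truncation is almost fixed by $P_Q\Pi$.} Lemma \ref{wild} gives $\|g-\Pi g\|_{s_1}\le C\varepsilon^{1/2}$. Together with Lemma \ref{tame}, it also gives
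\[
\|\theta_n\Pi g\|_{s_1}\le
C\min\big(\varepsilon^{1/2}p^{n/(2q)},(1+n/q)^{r-1}\big)\qquad(n\ge1).
\]
By \eqref{mahler} for $P_Q$,
\[
\|P_Q\Pi g-\Pi g\|_{s_1}\le
C\sup_{y\ge0}\ p^{-y/m}\min\big(\varepsilon^{1/2}p^{y/2},(1+y)^{r-1}\big)=o(1).
\]
The series $\langle g,w\rangle$ lies in $\B_q$, so its constant term may be computed in $\E$ or on the circle $s_1$. Since $\|w\|_0$ and $\|w\|_{s_1}$ are at most $C$, we obtain
\[
\lambda(w)=\ct\langle g,w\rangle+o(1)
=\ct\langle P_Q\Pi g,w\rangle+o(1)
=\ct\langle g,P_Q\Pi w\rangle+o(1).
\]

3) \emph{The vector $x=P_Q\Pi w$ is small at $s_1$.} By \ref{tame}, \ref{wild} and \eqref{mahler},
\[
\|x\|_{s_2}\le C\sup_np^{-n/Q}(1+n/q)^{r-1}\le Cm^{r-1}.
\]
Apply \eqref{circles} with $s=s_1$ and $s'=s_2$. As $\tau\ge c/(4q\delta)$, this gives $\|x\|_{s_1}\le Cm^{r-1}e^{-\eta cm/(4\delta)}$. With step 2), we conclude that
\[
\limsup_\nu|\lambda(w_\nu)|\le Cm^{r-1}e^{-\eta cm/(4\delta)}.
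\]
It remains to let $m$ tend to infinity.
\end{proof}

\subsection{The case of an admissible exponent}

\begin{nota}
Let $A=(a_i)$ be an exponent of $M\otimes\R$. Replace its integer entries by $0$, which does not change $d_A$. For real $y\ge1$, let $Q(y)$ be the least power of $p$ strictly greater than both $y$ and $1/d_A(\lfloor y\rfloor)$. This function is nondecreasing, and no integer in $[1,y]$ is congruent to an $a_i$ modulo $Q(y)$. If $A$ is not Liouville, then $Q(y)=e^{o(y)}$. If $A$ is not singular, then $\liminf Q(y)/y<\infty$.
\end{nota}

\begin{lemm}\label{step}
Suppose that $A$ is not Liouville. For all large $y$ the following holds. If $w\in N(I)$ satisfies $|w|_I\le1$ and $|P_{Q(4y)}\Pi w|_{-\delta}\le e^{-\delta y}$, then there is $w'\in N(I)$ with
\[
|w'-w|_I\le e^{-\delta y/2},\qquad
|P_{Q(8y)}\Pi w'|_{-\delta}\le e^{-2\delta y}.
\]
\end{lemm}

\begin{proof}
Put $J=[-\delta,-\delta/10]$ and $Q=Q(4y)$. Let $(b_i^*)$ be the basis of $N^\tm(J)$ dual to the one given by \ref{eigenbasis} for $Q$. On $J$, the matrices $S_Q^{\pm1}$ and the operators $P_Q\Pi$ and $P_{Q(8y)}\Pi$ have norm at most $e^{o(y)}$. All error terms below are independent of $w$.

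The vector $x=P_Q\Pi w$ is invariant under $\mu_Q$. It is therefore a series in the $t^nb_i^*$ with $n\equiv a_i\pmod Q$. Each such $n$ satisfies $n\le0$ or $n>4y$. Write $x=x^-+x^+$ accordingly. Both terms are invariant, and
\[
|x^-|_J\le e^{o(y)}|x|_{-\delta}\le e^{-\delta y+o(y)},\qquad
|x^+|_{-\delta}\le e^{-3.6\,\delta y+o(y)}|x|_{-\delta/10}\le e^{-3.6\,\delta y+o(y)}.
\]
Now expand $x^-$ in the basis $(\e_i)$, and let $v$ be its part of degree at most $2y$. It has finitely many terms of positive degree, so $v\in N(I)$. Comparison with the circle $s=-\delta/10$ gives
\[
|v|_I\le e^{0.2\,\delta y}|x^-|_J\le e^{-0.8\,\delta y+o(y)},\qquad
|x^--v|_{-\delta}\le e^{-1.8\,\delta y}|x^-|_J\le e^{-2.8\,\delta y+o(y)}.
\]
Put $w'=w-v$. Then $P_Q\Pi w'=x^++P_Q\Pi(x^--v)$. Applying $P_{Q(8y)}=P_{Q(8y)}P_Q$, we get $|P_{Q(8y)}\Pi w'|_{-\delta}\le e^{-2.8\,\delta y+o(y)}$, which suffices.
\end{proof}

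\begin{theo}\label{Gm}
Let $M$ be a differential module over $\A([-\delta,\delta])$ with $\IR(M_0)=1$. If $M\otimes\R$ has an admissible exponent, then every horizontal element of $M\otimes\E$ belongs to $M\otimes\E^\dag$.
\end{theo}

\begin{proof}
Let $j$ be a large integer. Put $w_0=t^j\e_i$ and $y_\nu=2^{\nu-1}j$. Then $|w_0|_I=1$ and
\[
|P_{Q(4y_0)}\Pi w_0|_{-\delta}\le e^{-\delta j+o(j)}\le e^{-\delta y_0}.
\]
Repeated use of \ref{step} gives vectors $w_\nu\in N(I)$ such that
\[
|w_\nu-w_0|_I\le e^{-\delta j/4},\qquad
|P_{Q(4y_\nu)}\Pi w_\nu|_{-\delta}\le e^{-\delta y_\nu}.
\]
Since $A$ is not singular, there are arbitrarily large $y$ with $Q(y)\le Cy$. If $4y_\nu\le y<8y_\nu$ for such a $y$, then $Q(4y_\nu)\le8Cy_\nu$. So Proposition \ref{vanish} applies to a subsequence of $(w_\nu)$, along which $\lambda(w_\nu)\to0$. It follows that $|\lambda(t^j\e_i)|\le e^{-\delta j/4}$ for all large $j$. Hence $\langle f,\e_i\rangle\in\E^\dag$ for every $i$.
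\end{proof}

\section{Full faithfulness theorems}

\subsection{The case of curves}

\begin{theo}\label{curve}
Suppose $k$ algebraically closed. Let $Z$ be a smooth affine curve, $z$ a point at infinity of $Z$, and $E\in\Isoc^\dag(Z/K)$. If $E_z\otimes\R_z$ has an admissible exponent, then every horizontal element of $E_z\otimes\E_z$ belongs to $E_z$.
\end{theo}

\begin{proof}
By \cite{Ked05}, the point $z$ has an open neighbourhood $U$ in the smooth curve $Z\cup\{z\}$ with a finite \'etale map $g:U\to\mathbb A^1$. We may assume that $g(z)=0$. The direct image of the restriction of $E$ to $U\setminus g^{-1}(0)$ is an overconvergent isocrystal on $\Gm$ (see \cite[\S5.1]{Tsu02}). For small $\delta$ it is given by a module $M$ as in \ref{setting}, since vector bundles on a closed annulus are free.

As $g$ is \'etale above $0$, we have $M\otimes\E^\dag=\bigoplus_{g(y)=0}E_y$. For $y\ne z$, the isocrystal $E$ is defined at $y$, so $E_y\otimes\R_y$ is trivial. An exponent of $M\otimes\R$ is thus obtained by adjoining zeros to the given exponent at $z$. It is admissible, and \ref{Gm} applies.
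\end{proof}

\subsection{The general case}

\begin{prop}\label{cut}
Let $Y$ be a $k$-variety, $E\in\Isoc^\dag(Y/K)$ and $f\in H^0(\widehat E)$. Suppose that $f_z\in E_z$ for every test curve and every point at infinity $z$. Then $f\in H^0(E)$.
\end{prop}

\begin{proof}
I) Suppose first that $Y$ is finite \'etale over $\mathbb A^d$. The sections of $E$ form a finite projective module $\Gamma$ over $K[x_1,\dots,x_d]^\dag$, which we write as a direct summand of a free module. Then $f$ is a vector with entries in $K\langle x_1,\dots,x_d\rangle$, and we must show that these entries are overconvergent.

Let $k'$ be an algebraic closure of a purely transcendental extension $k(\bar\xi_1,\dots,\bar\xi_d)$. Lift each $\bar\xi_i$ to $\xi_i\in K'$, and substitute $x_i=\xi_iT$. A series with homogeneous components $h_n$ becomes $\sum h_n(\xi)T^n$, and $|h_n(\xi)|$ is the Gauss norm of $h_n$. So the series is overconvergent if and only if its image is.

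The inverse image in $Y_{k'}$ of this line is a finite disjoint union of test curves. The base change of $\Gamma$ to the ring $\E^\dag_\infty$ at $T=\infty$ is the direct sum of the $E_z$ over their points at infinity. By hypothesis, the images of the entries of $f$ therefore lie in $K'\langle T\rangle\cap\E^\dag_\infty=K'[T]^\dag$.

II) Suppose $Y$ smooth. We may assume it connected. By \cite{Ked05}, it has a dense open subset $U$ that is finite \'etale over an affine space. By I), $f|_U$ is overconvergent. The functor $\Isoc^\dag(Y/K)\to\Isoc^\dag(U/K)$ is fully faithful \cite[5.2.1]{Ked07}, so $f|_U$ extends to an element of $H^0(E)$. This element equals $f$, because restriction of convergent isocrystals to $U$ is faithful.

III) In general we argue as in \cite[2.1.1]{Car11}. By \cite{dJ96} there is a proper surjective map $g:Y'\to Y$ with $Y'$ smooth. By II), $g^*f$ is overconvergent. Its two inverse images on $Y'\times_YY'$ agree as convergent sections, hence also as overconvergent sections. Overconvergent isocrystals satisfy descent for proper surjective maps (see \cite[7.3]{Shi07} and \cite[5.1]{Laz22}). So $g^*f$ descends to an element of $H^0(E)$. This element equals $f$, because $g^*$ is faithful.
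\end{proof}

\begin{theo}\label{ff}
Let $Y$ be a $k$-variety.
\begin{enumerate}
\item Let $E\in\Isoc^\dag(Y/K)$. If $E_z\otimes\R_z$ has an admissible exponent for every test curve and every point at infinity $z$, then $H^0(E)=H^0(\widehat E)$.
\item If $\Sigma$ is admissible, then $\Isoc^\dag_\Sigma(Y/K)\to\Isoc(Y/K)$ is fully faithful.
\end{enumerate}
\end{theo}

\begin{proof}
The first assertion follows from \ref{curve} and \ref{cut}. For the second, using internal Hom, it suffices to prove that $H^0(E)=H^0(\widehat E)$ for $E\in\Isoc^\dag_\Sigma(Y/K)$. Let $f\in H^0(\widehat E)$, and let $z$ be a point at infinity of a test curve $Z$. By Krasner's lemma, the local extension in \ref{def-sigma} is realized at a point at infinity $z'$ of a finite, generically \'etale cover of $Z$. By \ref{compute} and \ref{curve}, $f_{z'}\in E_{z'}$. Since $\E_{z'}=\E_z\otimes_{\E_z^\dag}\E_{z'}^\dag$, we have $\E_z\cap\E^\dag_{z'}=\E^\dag_z$. Hence $f_z\in E_z$, and \ref{cut} applies.
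\end{proof}

\section{Necessity of the hypotheses}

\subsection{Non-admissible exponents}

Put $Y_0=\mathbb P^1_k\setminus\{0,1,\infty\}$, with coordinate $t$. The next theorem shows that the condition on the exponents in \ref{curve} is optimal.

\begin{theo}\label{converse}
Let $A\subset\Z_p$ be a finite set that is not admissible. There are $E\in\Isoc^\dag(Y_0/K)$, having at $0$ an exponent with entries in $A\cup\{0\}$, and a section $f\in H^0(\widehat E)$ that is not overconvergent at $0$.
\end{theo}

\begin{proof}
I) \emph{Suppose that $A$ is Liouville.} There are $a\in A\setminus\Z$, $\rho<1$ and increasing integers $n_\nu\ge\nu^2$ such that $|a-n_\nu|\le\rho^{n_\nu}$. The series $h=\sum_\nu p^\nu t^{-n_\nu}$ lies in $K\langle t^{-1}\rangle$ and is not overconvergent. On the other hand,
\[
g=(\theta+a)h=\sum_\nu p^\nu(a-n_\nu)t^{-n_\nu}
\]
is overconvergent. Define $E$ by $\theta\e_1=a\e_1$ and $\theta\e_2=-g\e_1$. It is an extension of two overconvergent isocrystals of rank one on $\Gm$, hence is overconvergent. Its exponent at $0$ is $(a,0)$ by \ref{compute}, and $f=h\e_1+\e_2$ is horizontal.

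II) \emph{Suppose that $A$ is singular and not Liouville.} Let $a_1,\dots,a_r$ be the elements of $A\setminus\Z$. The hypergeometric series
\[
H=\sum_{n\ge0}h_nt^{-n},\qquad h_n=(-1)^{rn}\prod_{i=1}^r\binom{a_i}{n},
\]
is killed by $L=\prod_i(\theta+a_i)-t\theta^r$. Let $M$ be the companion system of $L$, whose horizontal sections are the vectors $(y,\theta y,\dots,\theta^{r-1}y)$ with $Ly=0$. It has logarithmic poles at $0,1,\infty$ and no others. The eigenvalues of its residues at these points are respectively
\begin{equation}\label{residues}
(a_1,\dots,a_r),\qquad(0,\dots,0,-\textstyle\sum a_i),\qquad(0,\dots,0).
\end{equation}

1) \emph{The series $H$ belongs to $K\langle t^{-1}\rangle$.} For $a\in\Z_p$ and $0\le j<n$, Vandermonde's identity gives
\[
\binom an=\sum_{l=1}^n\binom{j}{n-l}\frac{a-j}{l}\binom{a-j-1}{l-1}.
\]
So $|\binom an|\le n|a-j|$. Since also $|\binom an|\le1$, we get $|h_n|\le n\,d_A(n-1)$, which tends to $0$.

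2) \emph{The series $H$ is not overconvergent.} The partial fraction expansion
\[
\frac1{n\binom an}=\sum_{j=0}^{n-1}(-1)^{n-1-j}\binom{n-1}{j}\frac1{a-j}
\]
shows that $|\binom an|\ge\min_{0\le j<n}|a-j|$. As $A$ is not Liouville, $|h_n|^{1/n}\to1$.

3) \emph{The connection $M$ is overconvergent.} Put $x=1/t$. By the method of Frobenius, a basis of solutions of $L$ is given by the coefficients of $1,\epsilon,\dots,\epsilon^{r-1}$ in
\[
x^\epsilon\sum_{n\ge0}(-1)^{rn}x^n
\prod_{i=1}^r\binom{a_i-\epsilon}{n}\prod_{j=1}^n(1+\epsilon/j)^{-r}.
\]
We have $\binom{a-\epsilon}{n}=\sum_j\binom a{n-j}\binom{-\epsilon}{j}$, and $\binom{-\epsilon}{j}=\pm\frac\epsilon j\prod_{0<i<j}(1+\epsilon/i)$ for $j\ge1$. So for $n\ge1$ the coefficient of $\epsilon^lx^n$ in the sum has absolute value at most $n^l$. The solutions are thus polynomials in $\log x$ with coefficients analytic on $|x|<1$. Hence $\IR(M_s)=1$ for $s>0$.

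The matrix of $\theta$ has norm at most $1$ for $s\ge0$. We may therefore let $s\to0^+$ in \eqref{DR}, which gives $\IR(M_0)=1$. By continuity of the radius, $M$ is solvable in each of the three missing residue discs and defines an object $E$ of $\Isoc^\dag(Y_0/K)$. By \ref{compute}, the tuples \eqref{residues} are exponents of $E$. We take $f=(H,\theta H,\dots,\theta^{r-1}H)$.
\end{proof}

\begin{theo}\label{main}
Let $\Z\subset\Sigma\subset\Z_p$ be a group. The following conditions are equivalent.
\begin{enumerate}
\item The functor $\Isoc^\dag_\Sigma(Y/K)\to\Isoc(Y/K)$ is fully faithful for every $k$-variety $Y$.
\item It is fully faithful for $Y=\mathbb P^1_k\setminus\{0,1,\infty\}$.
\item The group $\Sigma$ contains no Liouville number and no singular finite subset.
\end{enumerate}
\end{theo}

\begin{proof}
The implication $3\Rightarrow1$ is \ref{ff}, and $1\Rightarrow2$ is clear. Suppose that 3 fails. If $\Sigma$ contains a Liouville number, take the isocrystal of step I) of the proof of \ref{converse}. By construction it is $\Sigma$-unipotent at $0,1,\infty$.

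Otherwise take the isocrystal of step II), for a singular set $A\subset\Sigma$. Its local modules are equal to their tame parts, and their exponents \eqref{residues} lie in $\Sigma$, so they have non-Liouville differences. By the $p$-adic Fuchs theorem (see \cite{CM97} or \cite[13.6.1]{Ked10}), each local module has a basis in which $\theta$ acts by a constant matrix whose eigenvalues represent the exponent modulo $\Z$. So this isocrystal is also $\Sigma$-unipotent at $0,1,\infty$.

A point at infinity of a test curve maps either to one of these three points or into $Y_0$. In the latter case the local module is trivial. In both constructions we therefore have $E\in\Isoc^\dag_\Sigma(Y_0/K)$ and $H^0(E)\ne H^0(\widehat E)$. Thus 2 fails.
\end{proof}

\begin{rema}
For the pair $\{a_1,a_2\}$ of \ref{groups}.3, the hypergeometric isocrystal $E$ is irreducible. Indeed, by \eqref{residues}, the three exponents of a subobject of rank one would add up to one of $\pm a_1,\pm a_2$ modulo $\Z$. The residue theorem requires this sum to be an integer. So Tsuzuki's conjecture remains false for semisimple isocrystals with regular singularities whose exponents generate a group without Liouville numbers.
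\end{rema}

\begin{rema}
We have not decided whether the group of all algebraic elements of $\Z_p$ is admissible. By \ref{main} and \ref{digits}, full faithfulness for this group is equivalent to a statement about the digits of algebraic numbers. As in the proof of \ref{groups}.2, it would follow from the conjecture that irrational algebraic $p$-adic integers are normal.
\end{rema}

\subsection{Non-proper partial compactifications}

The bound discussed in \ref{outer} is unavailable for an isocrystal defined only on $|t|\le1$. In that situation no condition on the exponents suffices.

\begin{theo}\label{nonproper}
There is a convergent isocrystal of rank two on $\mathbb A^1_k$ whose restriction to $\Isoc(\Gm/K)$ has a horizontal section that does not extend to $\mathbb A^1_k$. In particular, the functor $\Isoc^\dag(\Gm,\mathbb A^1/K)\to\Isoc(\Gm/K)$ is not full, even on the objects coming from $\Isoc(\mathbb A^1/K)$.
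\end{theo}

\begin{proof}
For $j\ge0$ put $\varepsilon_j=p^{3^j}$, $q_j=p^{3^{j+1}}$ and
\[
V_j=\begin{pmatrix}t^{q_{j+1}-q_j}&-\varepsilon_j^{-1}\\ \varepsilon_j&0\end{pmatrix}\in\mathrm{SL}_2(K[t]),
\qquad U_j=V_0\cdots V_{j-1},\qquad U_0=1.
\]
Then $|U_j^{\pm1}|_0\le p^{(3^j-1)/2}$. Write $'$ for $d/dt$, let $\e_1,\e_2$ be the standard column vectors, and put
\[
G_j=U_j'U_j^{-1},\qquad f_j=t^{-q_j}U_j\e_1.
\]
Direct computation gives
\[
G_{j+1}-G_j=U_jV_j'V_j^{-1}U_j^{-1},\qquad
f_{j+1}-f_j=\varepsilon_jt^{-q_{j+1}}U_j\e_2,\qquad
f_j'-G_jf_j=-q_jt^{-1}f_j.
\]
Since $|V_j'|_0=|q_j|$, it follows that $|G_{j+1}-G_j|_0\le p^{-3^j-1}$ and $|f_{j+1}-f_j|_0\le p^{-(3^j+1)/2}$. So $G_j$ converges to a matrix $G$ over $K\langle t\rangle$, and $f_j$ converges to a vector $f$ over $K\langle t,t^{-1}\rangle$. In the limit, $f'=Gf$ and $f\equiv t^{-q_0}\e_1\pmod p$. In particular $f\notin K\langle t\rangle^2$.

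Each connection $d-G_j\,dt$ is trivial, and $|G_j|_0\le1$. By \eqref{DR}, it satisfies $|\theta_n\e_i|_0\le C(1+n)$, with $C$ independent of $j$. This bound passes to the limit. Hence $d-G\,dt$ defines a convergent isocrystal on $\mathbb A^1_k$, which proves the first assertion. The second follows because $\Isoc(\mathbb A^1/K)\to\Isoc^\dag(\Gm,\mathbb A^1/K)$ is fully faithful \cite[5.2.1]{Ked07}.
\end{proof}

\end{document}
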